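# Accumulation and depletion of reflected fractional Brownian motion in corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-time correlations prevent a random walker from spreading evenly near a reflecting boundary. For fractional Brownian motion with anomalous diffusion exponent $\alpha$, Wada, Warhover and Vojta found numerically that the density at a wall behaves as $x^{2/\alpha-2}$, with or without bias. We extend this singularity, with proofs, to every corner in which $d$ walls meet at non-obtuse angles. The direction-averaged density at distance $r$ from the tip is $r^{\kappa+o(1)}$, where $\kappa$ does not depend on the bias, the time or the initial position. In every such corner, $\kappa<0$ for persistent noise and $\kappa>0$ for antipersistent noise. As the opening angle $\Theta$ of a wedge shrinks, $\kappa$ tends to $2/\alpha-3$ if $\alpha>1$. If $\alpha<1$, it diverges as $\Theta^{-2(1-\alpha)}$, and we identify the prefactor.

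## 1. Introduction

Brownian particles fill a container with reflecting walls uniformly, whatever its shape. This changes when the displacements have long-range correlations in time. The standard model of such motion is fractional Brownian motion (FBM), the Gaussian process with stationary increments whose variance grows as $t^\alpha$, with $0<\alpha<2$. Its increments are persistent for $\alpha>1$ and antipersistent for $\alpha<1$.

Wada and Vojta [1] conjectured that FBM reflected on a half-line has density $P\sim x^{\kappa}$ at the wall, with $\kappa=2/\alpha-2$. Wada, Warhover and Vojta [2] gave numerical evidence that a bias leaves this exponent unchanged. The unbiased walker has the law of the running maximum of FBM, for which Molchan [3] proved

$$\mathbb P\Big(\max_{s\le1}B_s\le r\Big)=r^{2/\alpha-1+o(1)},\qquad r\to0. \tag{1}$$

Aurzada [4] reduced the error to logarithms. Exact asymptotics were obtained recently by Mönch [5] for $\alpha<1$ and by Hashorva and Novikov [6] for all $\alpha$.

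These results concern a single wall. Simulations by Vojta et al. [7] show that the effect is strongest in corners and that its exponent depends on the geometry. At a right angle the coordinates decouple and the exponents add. For other corners we know of no earlier proof that an exponent exists, or of its sign.

Here we study continuous-time FBM with normal reflection in a corner

$$K=\{x\in\mathbb R^d:\ n_i\cdot x\ge0,\ i=1,\dots,d\},\qquad n_i\cdot n_j\le0\quad(i\ne j),$$

where the $n_i$ are linearly independent unit vectors. Thus no two walls meet at an obtuse angle. Examples are the half-line and the planar wedges with $\Theta\le\pi/2$. The walker $X_t$ starts at $x_0\in K$ and has bias $v$. We write $P(r)$ for the density of $|X_t|$ divided by the area of $\{x\in K:|x|=r\}$.

**Theorem 1.** *There is an exponent $\kappa$, depending only on $K$ and $\alpha$, such that*

$$P(r)=r^{\kappa+o(1)},\qquad r\to0,$$

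*for every $t>0$, $v$ and $x_0$. If $v\cdot x<0$ for all nonzero $x\in K$, then $|X_t|$ has a limit law as $t\to\infty$, and its density obeys the same relation. Always $\kappa\ge2/\alpha-1-d$, and for an orthant $\kappa=d(2/\alpha-2)$.*

**Theorem 2.** *For every such corner,*

$$\kappa\le-d(\alpha-1)<0\qquad(\alpha>1),$$

$$\kappa\ge d\Big[1-\alpha^2+\frac{\alpha^2}{(2-\alpha)^2}\Big]^{-1/2}-d>0\qquad(\alpha<1).$$

For the last result, let $W_N$ be the largest sum of absolute increments of a one-dimensional FBM over $N$ non-overlapping subintervals of $[0,1]$. We show below that $\nu=\lim_N N^{\alpha/2-1}\mathbb EW_N$ exists in $(0,\infty)$.

**Theorem 3.** *For a wedge, $\kappa$ is continuous in $\Theta\in(0,\pi/2]$. As $\Theta\to0$, we have $\kappa\to2/\alpha-3$ if $\alpha>1$, whereas for $\alpha<1$*

$$\lim_{\Theta\to0}\Theta^{2(1-\alpha)}\kappa=\frac{\nu^2\,\Gamma(1+\alpha/2)}{2\alpha^\alpha\,\Gamma(1+\alpha)\,\Gamma(1-\alpha/2)}. \tag{2}$$

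For $d=1$, Theorem 1 is the prediction of [2] at the level of the exponent. In that case our error term is weaker than those known for (1). The advance lies in $d\ge2$, where the walls couple the coordinates.

Section 2 defines the reflection and treats normal diffusion. Section 3 collects the properties of FBM that we need. Sections 4 and 5 deal with unbiased and biased motion and prove Theorems 1 and 2. Section 6 is devoted to wedges, and Sec. 7 concludes.

## 2. Normal diffusion

For a continuous driving path $Z$ with $Z_0=0$, the reflected path is

$$X_t=x_0+Z_t+\sum_i n_i\,l_i(t)\in K.$$

Each $l_i$ is nondecreasing, starts at zero, and grows only when $n_i\cdot X_t=0$. This problem has a unique solution, which is Lipschitz in $Z$ in the uniform norm, also when jumps are allowed [8, 9]. Hence $X$ is the small-step limit of the recursion

$$x_{k+1}=\Pi(x_k+\xi_k), \tag{3}$$

where $\Pi$ is the nearest-point projection onto $K$ and the $\xi_k$ are the increments of $Z$. For $d=1$ this is the rule $\max(x_k+\xi_k,0)$ mentioned in [2].

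Let $Z$ be standard Brownian motion and $x_0=0$. Since $X\cdot n_i\,dl_i=0$, Itô's formula shows that $|X|^2$ is a squared Bessel process of dimension $d$. Therefore

$$P(r)\propto t^{-d/2}e^{-r^2/2t}. \tag{4}$$

Normal diffusion thus has $\kappa=0$ in every corner. It will serve as our reference process.

## 3. Fractional Brownian motion

From now on $H=\alpha/2$ and $Z_t=B_t+vt$, where $B$ has $d$ independent FBM components of variance $t^\alpha$. The Lamperti transform $U(u)=e^{-Hu}B(e^u)$ is stationary. Each component has covariance

$$G(u)=\tfrac12e^{-H|u|}+\tfrac12e^{H|u|}\big[1-(1-e^{-|u|})^\alpha\big]>0.$$

The binomial series shows that $G$ and all its derivatives decay exponentially, and that $G$ decreases in $|u|$ when $\alpha<1$.

Let $S(\omega)=\int G(u)e^{i\omega u}du$. The substitution $x=e^{-|u|}$ gives $S=-\operatorname{Re}\mathrm B(-H+i\omega,1+\alpha)$, with Euler's beta function continued analytically. By the reflection formula,

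$$S(\omega)=\pi^{-1}\Gamma(1+\alpha)\sin(\pi H)\cosh(\pi\omega)\,|\Gamma(-H+i\omega)|^2.$$

Stirling's formula gives $S(\omega)\asymp(1+|\omega|)^{-1-\alpha}$. The product formulas for $\cosh$ and $\Gamma$ give

$$\frac{S(\omega)}{S(0)}=\frac1{1+\omega^2/H^2}\prod_{k\ge0}\frac{1+\omega^2/(k+\frac12)^2}{1+\omega^2/(k+1-H)^2},\qquad S(0)=\frac{\Gamma(1+\alpha)\Gamma(1-H)}{H\,\Gamma(1+H)}. \tag{5}$$

We use five known facts about centered Gaussian processes $V$. For those without a separate reference, see [10].

**(G1)** If $f$ has Cameron–Martin norm $\|f\|$, then for every event $E$ and $p>1$,

$$\mathbb P(V+f\in E)\le\mathbb P(V\in E)^{1/p}\exp\frac{\|f\|^2}{2(p-1)}. \tag{6}$$

Optimizing in $p$ shows that the shift changes $\sqrt{-\ln\mathbb P}$ by at most $\|f\|/\sqrt2$ (compare [11]). If $\xi$ is jointly Gaussian with $V$, then $f=\mathbb E[V(\cdot)\xi]$ has $\|f\|^2\le\operatorname{Var}\xi$. Linear functions have finite norm for $B$ on bounded intervals.

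**(G2)** Gaussian measures are log-concave.

**(G3)** Symmetric convex events are positively correlated [12].

**(G4)** A finite supremum of a Gaussian family with variances at most $s^2$ deviates from its mean by more than $x$, in a given direction, with probability at most $e^{-x^2/2s^2}$.

**(G5)** Suppose the covariance of jointly Gaussian vectors $(V_1,\dots,V_N)$ is at most $p$ times its block-diagonal part. Then $\mathbb P(V_j\in E_j\text{ for all }j)\le\prod_j\mathbb P(V_j\in E_j)^{1/p}$ [13].

Two consequences will recur. By (G3), for large $M$,

$$\mathbb P(|U|\le M\text{ on }[0,L])\ge e^{-\eta(M)\lceil L\rceil},\qquad \eta(M)\to0\quad(M\to\infty). \tag{7}$$

Also, the function $f_L(u)=\int_{-\sqrt L}^{L+\sqrt L}G(u-u')\,du'\big/\int_{-\sqrt L}^{\sqrt L}G$ satisfies

$$f_L\ge1\text{ on }[0,L],\qquad \|f_L\|^2\le(1+o(1))\,L/S(0). \tag{8}$$

## 4. Unbiased reflected fractional Brownian motion

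### 4.1. Distance from the tip

The dual cone $K^*=\{w:w\cdot x\ge0\text{ for all }x\in K\}$ consists of the nonnegative combinations of the $n_i$. The Gram matrix of any subset of the $n_i$ is positive definite with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. In particular, $K\subset K^*$.

For $e\in K$ and any $z$, we claim that

$$e\cdot\Pi z=\max\{e'\cdot z:\ e'\in K,\ e-e'\in K^*\}. \tag{9}$$

This is a dual form of the order-preserving property of $\Pi$ studied by Isac and Németh [14]. Since $\Pi z-z\in K^*$, each competitor satisfies $e'\cdot z\le e'\cdot\Pi z\le e\cdot\Pi z$.

To attain equality, let $I$ index the walls containing $\Pi z$. Choose $e'=e-\sum_{i\in I}b_in_i$ orthogonal to those $n_i$. The Gram matrix property gives $b_i\ge0$, and then $e'\cdot n_j\ge0$ for $j\notin I$, so $e'$ is a competitor. As $\Pi z-z$ lies in the span of $(n_i)_{i\in I}$, we get $e'\cdot z=e'\cdot\Pi z=e\cdot\Pi z$.

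Define a *chain* to be a finite list of times $0<s_1\le s_2\le\cdots$ and vectors $w_k\in K^*$ whose tail sums $\zeta_k=\sum_{j\ge k}w_j$ all lie in $K$. Its step function is $\zeta(s)=\sum_{s_k\ge s}w_k$. For a path $Y$ with $Y_0=0$,

$$\int\zeta\cdot dY=\sum_k w_k\cdot Y(s_k).$$

Fix $a\in K$ with $a\cdot w\ge|w|$ on $K^*$, which is possible because $K$ has an interior. Then

$$|\zeta_1|\le\sum_k|w_k|\le a\cdot\zeta_1\le|a||\zeta_1|. \tag{10}$$

Now iterate (9) backwards through (3) and maximize over $e\in K$ with $|e|\le1$. Note that $|e'|^2\le e\cdot e'$ in (9), so $|e'|\le|e|$. Letting the step size vanish and writing $Y_s=Z_t-Z_{t-s}$, we obtain

$$|X_t|=\sup\Big[\int\zeta\cdot dY+\zeta(t)\cdot x_0\Big]. \tag{11}$$

The supremum is over chains with $|\zeta_1|\le1$ and all $s_k\le t$. The limit is justified because every such chain can be approximated by chains on the time grid.

Denote the supremum without the last term by $R_t(Y)$. It is convex in $Y$ and nondecreasing in $t$. For $v=x_0=0$, the distance $|X_t|$ has the law of $R_t(B)$, and hence of $t^HR_1(B)$.

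### 4.2. Existence of the exponent

For $h>0$ and an interval $I$, let $A_h(I)$ be the set of continuous functions $f$ such that

$$\sum_k s_k^h\,w_k\cdot f(\ln s_k)\le0\quad\text{for every chain with all }\ln s_k\in I.$$

This is a closed convex cone, which shrinks as $I$ grows. Moreover, $f\in A_h(I+u)$ exactly when $f(\cdot+u)\in A_h(I)$.

If the $w_k$ form a chain and $g_k>0$ is nondecreasing, then the $g_kw_k$ also form a chain. Indeed, their tail sums are $g_k\zeta_k+\sum_{j>k}(g_j-g_{j-1})\zeta_j\in K$. Taking $g_k=s_k^{h'-h}$ gives

$$A_h(I)\subset A_{h'}(I)\qquad(h\le h'). \tag{12}$$

Let $V$ be either $U$ or the $d$-dimensional Ornstein–Uhlenbeck process $O_\lambda$, whose components have covariance $e^{-\lambda|u|}$. Put $\phi(L)=-\ln\mathbb P(V\in A_h([0,L]))$. We show that the following limit exists and is finite:

$$\theta(V,h)=\lim_{L\to\infty}\phi(L)/L.$$

The estimates (7) and (8) hold for both processes. If $|V|\le M$ on $[0,L]$, then $V-Mf_La\in A_h([0,L])$. By (G1), $\phi(L)=O(L)$.

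Next, split the covariance as $G_1+G_2$. Here $G_2(u)$ is the covariance multiplied by $\chi(u/g)$, where $\chi$ is smooth and even, vanishes on $[-\frac12,\frac12]$, and equals one outside $(-1,1)$. Four integrations by parts give $|\hat G_2|\le\epsilon_gS_V$, where $S_V$ is the spectral density of $V$ and $\epsilon_g\to0$ as $g\to\infty$. The quadratic form of $G_1$ therefore lies between $1-\epsilon_g$ and $1+\epsilon_g$ times that of the full covariance.

On intervals separated by gaps of length $g$, the form of $G_1$ is block diagonal. So (G5) applies with $p=(1+\epsilon_g)/(1-\epsilon_g)$, first on finite sets of times and then by continuity. It yields

$$\phi\big(N(L+g)\big)\ge N\phi(L)/p.$$

Since $\phi$ is nondecreasing, $\liminf\phi(L)/L\ge p^{-1}\limsup\phi(L)/L$. Letting $g\to\infty$ proves that the limit exists.

Write $\theta=\theta(U,H)$ and $\gamma=\theta/H$. We claim that

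$$F(r):=\mathbb P(R_1(B)\le r)=r^{\gamma+o(1)}. \tag{13}$$

The event $E_\delta=\{U\in A_H([\ln\delta,0])\}$ has probability $\delta^{\theta+o(1)}$. It says that $\sum_k w_k\cdot B(s_k)\le0$ for all chains with times in $[\delta,1]$.

On $E_\delta$, moving every time below $\delta$ up to $\delta$ and using (10) gives $R_1(B)\le2|a|\max_{s\le\delta}|B_s|$. This bound exceeds $\delta^{H-\epsilon}$ with probability smaller than any power of $\delta$. Hence $F(\delta^{H-\epsilon})\ge\delta^{\theta+o(1)}$ for every $\epsilon\in(0,H)$.

Conversely, let $\psi(s)=2\delta^{-H}\mathbb E[B^{(1)}_sB^{(1)}_\delta]$. It has norm $2$ and is at least $\delta^H$ for $s\ge\delta$. If $R_1(B)\le\delta^H$, then $B-\psi a$ satisfies $E_\delta$, by (10). Thus (G1) gives $F(\delta^H)\le\delta^{\theta+o(1)}$, which proves (13).

Chains with a single vector give $R_1(B)\ge\max_{s\le1}e\cdot B_s$ for any unit vector $e\in K$. By (1),

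$$\gamma\ge2/\alpha-1, \tag{14}$$

with equality for $d=1$. In an orthant the coordinates are independent, so $\gamma=d(2/\alpha-1)$. Section 5.3 will show that $\kappa=\gamma-d$.

### 4.3. Accumulation and depletion

For $\alpha=1$ we have $U=O_{1/2}$, and (4) gives $\gamma=d$. Rescaling the variable $u$ yields

$$\theta(O_\lambda,\lambda)=d\lambda. \tag{15}$$

To compare FBM with this solvable case, we adapt the smoothing argument that Feldheim, Feldheim and Mukherjee [15] developed for scalar persistence exponents. Let $V$ and $V'$ each be $U$ or some $O_\lambda$. We claim that

$$\frac{S_V(\omega)}{S_V(0)}\le\frac{S_{V'}(\omega)}{S_{V'}(0)}\ \text{ for all }\omega\quad\Longrightarrow\quad\theta(V,h)\le\theta(V',h). \tag{16}$$

Multiplying a process by a positive constant does not change its exponent. We may therefore write $V'=V+D$, where $D$ is an independent stationary Gaussian process whose spectral density $S_D$ is bounded, continuous and zero at $\omega=0$.

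Put $\Psi(f)=\mathbb P(V+f\in A_h([0,L]))$. For a fixed continuous $f$ and every $u\in[0,\ell]$, stationarity gives

$$\mathbb P(V+f\in A_h([0,L+\ell]))\le\Psi(f(\cdot+u)).$$

The superlevel sets of $\Psi$ are closed, and they are convex by (G2). The left side is therefore also at most $\Psi(\bar f)$, where $\bar f=\int k(u)f(\cdot+\ell u)\,du$ and $k$ is a fixed smooth probability density supported in $[0,1]$. Averaging over $f=D$ and using (6), we find

$$\mathbb P(V'\in A_h([0,L+\ell]))\le\Psi(0)^{1/p}\,\mathbb E\exp\frac{\|\bar D\|^2}{2(p-1)}. \tag{17}$$

Because $1/S_V\le c(1+\omega^2)^2$, multiplication by a cutoff shows that the norm for $V|_{[0,L]}$ satisfies

$$\|\bar D\|^2\le c'\int_{-1}^{L+1}\big(|\bar D|^2+|\bar D'|^2+|\bar D''|^2\big)\,du.$$

The right side has the form $\sum_j\beta_j\xi_j^2$ with independent standard normal $\xi_j$. Set $\Sigma_\ell(\omega)=(1+\omega^2)^2|\hat k(\ell\omega)|^2S_D(\omega)$. Then

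$$\max_j\beta_j\le c''\sup\Sigma_\ell,\qquad \sum_j\beta_j\le c''(L+2)\int\Sigma_\ell\,d\omega.$$

As $\ell\to\infty$, the integral is $O(1/\ell)$, and $\sup\Sigma_\ell\to0$ because $S_D(0)=0$. For fixed $p$ and large $\ell$, the expectation in (17) is thus at most $\exp[\sum_j\beta_j/(p-1)]$. Letting $L\to\infty$, then $\ell\to\infty$, then $p\to1$ proves (16).

It remains to choose $\lambda$. Let $z=H(1-H)\le\frac14$, and define

$$\lambda_+=2z,\qquad\lambda_-^{-2}=H^{-2}+(1-H)^{-2}-4=\frac{1-2z-4z^2}{z^2}.$$

Then $\lambda_-^{-2}\ge\lambda_+^{-2}$. Comparing the coefficients of $\omega^2$ and $\omega^4$ gives

$$\frac1{1+\omega^2/\lambda_-^2}\le\frac{1+4\omega^2}{(1+\omega^2/H^2)\,(1+\omega^2/(1-H)^2)}\le\frac1{1+\omega^2/\lambda_+^2}.$$

The outer expressions are the normalized spectral densities of $O_{\lambda_\mp}$. The middle one is (5) without its factors $k\ge1$.

For $H>\frac12$, those factors are at most one and $\lambda_+<H$. Equations (16), (12) and (15) give

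$$\theta\le\theta(O_{\lambda_+},H)\le\theta(O_{\lambda_+},\lambda_+)=d\lambda_+.$$

For $H<\frac12$, those factors are at least one and $\lambda_->H$, so

$$\theta\ge\theta(O_{\lambda_-},H)\ge\theta(O_{\lambda_-},\lambda_-)=d\lambda_-.$$

Dividing by $H$ and subtracting $d$ gives the bounds of Theorem 2.

## 5. Biased reflected fractional Brownian motion

### 5.1. Finite times and off-origin initial positions

In (11) we may now take $Y_s=B_s+vs$. For $x_0\in K$, the function $\zeta(s)\cdot x_0$ is nonnegative and nonincreasing. Hence

$$R_t(Y)\le|X_t|\le R_t(Y+sx_0/t), \tag{18}$$

where $s$ denotes the time argument. Both bounds are values of $R_t$ at Cameron–Martin shifts of $B$. By (G1) and (13),

$$\mathbb P(|X_t|\le r)=r^{\gamma+o(1)}. \tag{19}$$

### 5.2. Localized phase

If $v\cdot x<0$ on $K\setminus\{0\}$, there is $b>0$ with $v\cdot x\le-b\,a\cdot x$ on $K$. Every chain then satisfies

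$$\int\zeta\cdot v\,ds\le-b\sum_ks_k|w_k|. \tag{20}$$

Thus $R_\infty(Y):=\sup_tR_t(Y)\le|a|\sup_s(|B_s|-bs)<\infty$. Since $R_\infty$ is convex and finite for drifts near $v$, it is continuous in the drift. By (18), $|X_t|$ converges in law to $R_\infty(Y)$.

Does the infinite past alter the exponent? One bound follows from $R_\infty(Y)\ge R_1(Y)$. For the other, suppose that $|B_s|\le bs/2$ for all $s\ge T$. By scaling and (G4), this fails with probability $O(e^{-cT^{2-\alpha}})$.

On this event, replacing each $s_k$ by $\min(s_k,T)$ changes $\sum_k w_k\cdot B(s_k)$ by at most $b\sum_k s_k|w_k|$. The drift (20) compensates for this change, so $R_\infty(Y)\le R_T(B)$. Consequently,

$$\mathbb P(R_\infty(Y)\le r)\ge F(rT^{-H})-O(e^{-cT^{2-\alpha}}).$$

Taking $T=r^{-\epsilon}$ and then $\epsilon\to0$ proves (19) for the stationary law.

### 5.3. Probability density

In all these cases the distance is a convex function of $B$. By (G2), its distribution function $\mathcal F$ is log-concave. By (14) and (19), $\mathcal F$ is positive for $r>0$ and has no atom at zero. It is therefore absolutely continuous, with density $\mathcal F\cdot(\ln\mathcal F)'$, where we take right derivatives. Concavity gives, for small $r$,

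$$\frac{\ln\mathcal F(r^{1-\epsilon})-\ln\mathcal F(r)}{r^{1-\epsilon}}\le(\ln\mathcal F)'(r)\le\frac2r\,|\ln\mathcal F(r/2)|.$$

The numerator on the left is asymptotic to $\epsilon\gamma\ln(1/r)$. Since $\epsilon$ is arbitrary, $(\ln\mathcal F)'=r^{-1+o(1)}$, and so $P(r)=r^{\gamma-d+o(1)}$. This completes the proofs of Theorems 1 and 2, with $\kappa=\gamma-d$.

### 5.4. Circular sectors

The same exponent governs the bounded sector $\{x\in K:|x|\le r_0\}$, in which reflection is also well defined [16]. The push from the outer wall lies in $-K$. When it is included in the driving path, it contributes nonpositively to (11). For $t\ge1$, the argument for (18) then gives $|X_t|\le R_1(Y+sr_0a)$.

Conversely, suppose that $|X_t|\le r<r_0/2$ and that $|Y_s|<r_0/2$ for $s\le\delta$. The walker cannot have touched the outer wall during $[t-\delta,t]$. If its last contact were at $t-s$, the chain with the single vector $X_{t-s}/r_0$ would give $|X_t|\ge r_0-|Y_s|$. Hence $R_\delta(Y)\le r$.

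Take $\delta=r^\epsilon$, for which the condition on $Y$ fails with probability smaller than any power of $r$. Scaling and (G1) then prove (19) uniformly in $t\ge1$ and $x_0$. The bounds are pathwise, so they apply to any stationary solution as well.

## 6. Dependence on the opening angle

### 6.1. Method

Write the wedge as $\{(x,y):|y|\le\tau x\}$ with $\tau=\tan(\Theta/2)$, and write $\zeta=(\rho,\tau\sigma)$. Let $\mu=-d\rho$, a positive atomic measure. The chain conditions become

$$|\sigma|\le\rho,\qquad\tau^2|d\sigma|\le d\mu. \tag{21}$$

The event $\mathcal A=\{U\in A_H([0,\ln T])\}$ requires

$$\int B^{(1)}d\mu+\tau\int\sigma\,dB^{(2)}\le0 \tag{22}$$

for all such pairs with $\mu$ supported in $[1,T]$. The second term measures how transverse fluctuations push the walker out of the corner.

Let $W_N(I)$ denote the analogue of $W_N$ for $B^{(2)}$ on an interval $I$. The sequence $\mathbb EW_N([0,N])=N^H\mathbb EW_N$ is superadditive, so

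$$\nu=\lim_NN^{H-1}\mathbb EW_N=\sup_NN^{H-1}\mathbb EW_N>0.$$

This is analogous to the construction of the level-crossing constant in [17].

To see that $\nu$ is finite, cut the $N$ intervals at the integers, producing at most $2N$ pieces. On each piece use $|\Delta|\le1+|\Delta|^p$ with $p>1/H$. Then $W_N([0,N])\le2N+\sum_{k<N}\Xi_k^p$, where $\Xi_k$ is the $1/p$-Hölder seminorm on $[k,k+1]$, which has all moments.

Let $\Delta_i$ be increments over non-overlapping intervals of lengths $\ell_i$. For $\alpha<1$ they are negatively correlated, while each is nonnegatively correlated with any increment containing it. Hence $\sum_{j\ne i}|\operatorname{Cov}(\Delta_i,\Delta_j)|\le\ell_i^\alpha$, and

$$\operatorname{Var}\sum_ic_i\Delta_i\le2\sum_ic_i^2\ell_i^\alpha. \tag{23}$$

The signed sums defining $W_N$ thus have variance at most $2N^{1-\alpha}$. For $\alpha>1$, positivity of the correlations bounds their variance by one. In both cases, (G4) and a union bound show that for each $\nu'>\nu$,

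$$\pi_M:=\mathbb P\big(W_N\le\nu'N^{1-H}+M\text{ for all }N\big)\to1\qquad(M\to\infty).$$

Below we fix $q>1$, take $T=q^J$, and use the blocks $I_j=(q^j,q^{j+1}]$ for $0\le j<J$.

### 6.2. Upper bound on the exponent

Consider the event that $|B^{(2)}_1|\le M$ and that

$$W_N(I_j)\le|I_j|^H(\nu'N^{1-H}+M)\quad\text{for all }N,j.$$

By (G3), its probability is at least a constant times $\pi_M^J$.

Given a pair satisfying (21), put $\mu_j=\mu(I_j)$ and $\rho_j=\sum_{k\ge j}\mu_k$. On $I_j$ we have

$$\sigma=\int_0^{\rho_j}(1_{\sigma>y}-1_{\sigma<-y})\,dy.$$

Let $N(y)$ count the intervals making up $\{\sigma>y\}$ and $\{\sigma<-y\}$ within $I_j$. Twice $\int N(y)\,dy$ is the total variation of $\sigma1_{I_j}$, so $\int N(y)\,dy\le\mu_j/(2\tau^2)+\rho_j$. On our event, Jensen's inequality gives

$$\int_{I_j}\sigma\,dB^{(2)}\le(q-1)^Hq^{jH}\Big[\nu'\rho_j^H\Big(\frac{\mu_j}{2\tau^2}\Big)^{1-H}+(\nu'+M)\rho_j\Big].$$

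Furthermore,

$$\sum_jq^{jH}\mu_j\le\int s^Hd\mu,\qquad\sum_jq^{jH}\rho_j\le\frac1{1-q^{-H}}\int s^Hd\mu.$$

The interval $(0,1]$ contributes at most $M\int s^Hd\mu$. Summing over the blocks with Hölder's inequality, we obtain $\tau\int\sigma\,dB^{(2)}\le m\int s^Hd\mu$, where

$$m=\nu'2^{H-1}\Big(\frac{q-1}{1-q^{-H}}\Big)^H\tau^{\alpha-1}+c(q,M,\nu')\,\tau.$$

Condition (22) therefore holds if, in addition, $U^{(1)}\le-m$ on $[0,\ln T]$. The exponent for $U^{(1)}\le0$ is $1-H$, by the case $d=1$ of (14). Using (8), (G1) and the independence of the components, we find

$$\theta\le\frac{|\ln\pi_M|}{\ln q}+\Big(\sqrt{1-H}+\frac m{\sqrt{2S(0)}}\Big)^2.$$

For $\alpha>1$, $m\to0$ as $\tau\to0$. Letting $M\to\infty$ afterwards and using (14) gives $\gamma\to2/\alpha-1$, that is, $\kappa\to2/\alpha-3$.

For $\alpha<1$, let $\tau\to0$, then $\nu'\to\nu$ and $q\to1$. This gives

$$\limsup_{\tau\to0}\tau^{2-2\alpha}\theta\le\frac{\nu^2\,2^{\alpha-2}H^{-\alpha}}{2S(0)}. \tag{24}$$

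### 6.3. Lower bound for antipersistent noise

Let $\alpha<1$, $a_j=q^{-jH}$ and $N=\lfloor(q^H-1)/(2\tau^2)\rfloor$. We use a special family of chains.

In each block, choose $N$ non-overlapping intervals. Set $\sigma=\pm a_{j+1}$ on each of them, with arbitrary signs, and $\sigma=0$ elsewhere. Give $\mu$ mass $\tau^2a_{j+1}$ at each of the $2N$ endpoints. These masses total at most $a_j-a_{j+1}$, and we place the remainder of that amount at $q^{j+1}$. Finally, add mass $a_J$ at $T$. Then $\rho\ge a_{j+1}$ on $I_j$, so (21) holds.

Let $\Phi$ be the supremum of the left side of (22) over this family. Then $\mathcal A\subset\{\Phi\le0\}$. Conditioning on $B^{(2)}$ shows that

$$\mathbb E\Phi\ge J\tau q^{-H}(q-1)^H\,\mathbb EW_N.$$

By (23), the second term in (22) has variance at most $c(q)J\tau^{2\alpha}$.

In the first term, each block contributes mass at most $q^H-1$ to the measure $s^Hd\mu$. The final atom contributes $U^{(1)}(\ln T)$, which has variance one. Since $G$ is decreasing, the standard deviation of this term is at most

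$$1+(q^H-1)\Big[J\sum_{k\in\mathbb Z}G\big((|k|-1)_+\ln q\big)\Big]^{1/2}\le1+(q^H-1)\Big[J\Big(3+\frac{S(0)}{\ln q}\Big)\Big]^{1/2}.$$

The two terms are independent. Applying (G4) and letting $J\to\infty$ yields

$$\theta\ge\frac{\big[\tau q^{-H}(q-1)^H\,\mathbb EW_N\big]^2}{2\ln q\,\big[(q^H-1)^2(3+S(0)/\ln q)+c(q)\tau^{2\alpha}\big]}.$$

Now let $\tau\to0$, using $\mathbb EW_N\sim\nu N^{1-H}$, and then let $q\to1$. The resulting lower bound on $\liminf\tau^{2-2\alpha}\theta$ equals the right side of (24). Inserting $\tau\sim\Theta/2$, $\kappa=\theta/H-2$ and the value of $S(0)$ from (5) proves (2).

### 6.4. Continuity

If $(\rho,\sigma)$ satisfies (21) for $\tau'$, then $(\rho,\beta\sigma)$ satisfies it for $\tau$, where $\beta=\min(1,\tau'^2/\tau^2)$. When $|U^{(2)}|\le M$ on $[0,\ln T]$, the two expressions (22) differ by at most $\epsilon M\int s^Hd\mu$, where $\epsilon=|\tau'-\beta\tau|/\tau'^2$. Shifting $U^{(1)}$ by $-\epsilon Mf_{\ln T}$ absorbs this difference.

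For fixed $U^{(1)}$, the event $\mathcal A$ is symmetric and convex in $U^{(2)}$. Thus (G3), (7), (8) and (G1) give

$$\sqrt{\theta(\tau')}\le\sqrt{\theta(\tau)+\eta(M)}+\frac{\epsilon M}{\sqrt{2S(0)}}.$$

The same bound holds with $\tau$ and $\tau'$ exchanged. Letting $\tau'\to\tau$ and then $M\to\infty$ completes the proof of Theorem 3.

## 7. Conclusion

We have shown that the wall singularity of reflected FBM extends to every non-obtuse corner. Its exponent is insensitive to bias and initial conditions. Persistent walkers accumulate at the tip of every such corner, and antipersistent walkers are depleted there.

Narrow wedges separate the two regimes sharply. For $\alpha>1$, the exponent of the radial distribution approaches that of the half-line. For $\alpha<1$, the outward push from the two walls grows without bound as the wedge closes, and the exponent diverges. Neither regime resembles normal diffusion, whose exponent does not depend on the angle.

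The results also apply to $N$ particles in single file that are driven by independent FBMs and push each other symmetrically on contact. Their relative coordinates form a corner with $d=N-1$. The probability that all of them lie within distance $r$ of one another is $r^{\gamma+o(1)}$, where $\gamma\le(N-1)(2-\alpha)$ for $\alpha>1$ and $\gamma>N-1$ for $\alpha<1$.

Several questions remain. We have not obtained a closed form for $\kappa$ at a general angle, the amplitude of the singularity, or its angular profile. Obtuse corners will need a different method, because (9) fails there.
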